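\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ver}{\mathrm{Vert}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\len}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The AFL intersection beyond the minuscule case]{On the intersection in the Arithmetic Fundamental Lemma beyond the minuscule case}
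\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric side of W.~Zhang's arithmetic fundamental lemma is an intersection of two cycles on a product of unitary Rapoport--Zink spaces. Rapoport, Terstiege and Zhang described this intersection for minuscule group elements. For every group element, we decide whether it is empty and determine its connected components and its dimension. We classify the proper intersections, show that the local rings of a proper intersection are all isomorphic, and give their length in closed form. We also prove the conjecture of Rapoport, Terstiege and Zhang on the power of the uniformizer that annihilates an intersection of special divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start by recalling the intersection problem behind the arithmetic fundamental lemma (AFL) and what is known about it. We then attach some invariants to a group element and state our results in terms of them.

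Let $F/\BQ_p$ be finite, with $p\neq 2$, uniformizer $\pi$ and residue field $k$ of cardinality $q$. Let $E/F$ be the unramified quadratic extension, and $k'$ its residue field. Let $\CN_n$ be the unitary Rapoport--Zink space of signature $(1,n-1)$ over $\CO_{\breve F}$. Its space $C$ of special homomorphisms is the non-split hermitian space of dimension $n$, and $G=U(C)(F)$ acts on $\CN_n$. Fix $u\in C$ with $(u,u)=1$. The special divisor $\CZ(u)$ is a copy of $\CN_{n-1}$, and we let $\Delta\subset\CN_{n-1}\times\CN_n$ be the graph of its embedding. For $g\in G$ put
\[
\CI(g)=\Delta\cap({\rm id}\times g)\Delta\simeq \CZ(u)\cap\CN_n^g .
\]
Let $L=\CO_E[g]u$. We call $g$ \emph{integral} if its characteristic polynomial lies in $\CO_E[T]$ and $(L,L)\subset\CO_E$. For all other $g$ the intersection is empty. The element $g$ is \emph{regular semi-simple} if $E[g]u=C$. For such $g$ the number $\Int(g)=\chi(\CO_\Delta\otimes^{\mathbb L}\CO_{({\rm id}\times g)\Delta})$ is finite, and the AFL \cite{Z1} equates it with the derivative of an orbital integral. For integral $g$, in the form given in \cite[\S\S1, 7]{RTZ}, it says that
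\begin{equation}\label{AFL}
\Int(g)=-\sum\nolimits_{\Lambda}(-1)^{\len(\Lambda/L)}\len(\Lambda/L).
\end{equation}
Here $\Lambda$ runs through the $g$-stable lattices between $L$ and its dual $L^*$ that are stable under the antilinear involution $g^iu\mapsto g^{-i}u$.

Let $\pi^{r_1}$ be the exponent of $L^*/L$. The \emph{minuscule} case is $r_1=1$. In this case, and for $F=\BQ_p$, Rapoport, Terstiege and Zhang \cite[Theorem 1.3]{RTZ} proved that the intersection is proper, i.e.\ artinian, and lies in the special fiber. For $n\le 2p-2$ they also proved that its local rings all have the same length and that \eqref{AFL} holds. Li and Zhu \cite{LZhu} simplified the calculation of the local rings, still under a condition on $p$. He, Li and Zhu \cite{HLZ} computed the total length for all minuscule $g$ by a trace formula, which does not give the individual multiplicities. Mihatsch \cite{M1} established \eqref{AFL} for further elements, under the hypothesis that the intersection is proper. The identity \eqref{AFL} is now a theorem for all $F$ and all odd $p$, by work of W.~Zhang \cite{Z2}, Mihatsch and W.~Zhang \cite{MZ}, and Z.~Zhang \cite{ZZ}.

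These last proofs are global. They compute the number $\Int(g)$ without describing the scheme $\CI(g)$, and they leave open the geometric questions raised in the introduction of \cite{RTZ}. Which $g$ give a proper intersection? Why should the local lengths all be equal? Which power of $\pi$ kills the structure sheaf? Must $g$ be regular semi-simple if the length is finite? In this paper we remove the minuscule hypothesis from the geometric assertions of \cite[Theorem 1.3]{RTZ} and address each of these questions.

Let $\CS$ be the coordinate ring of the norm one torus over $\CO_F$. It is the ring of invariants in $\CO_E[T^{\pm1}]$ of the antilinear involution $T\mapsto T^{-1}$, and it is regular of dimension two. Let $g$ be integral and regular semi-simple, and let $T$ act through $g$. Then $L^*/L\simeq\CO_D\otimes_{\CO_F}\CO_E$ for a zero-dimensional subscheme $D\subset\Spec\CS$. Over $\CO_E$, the scheme $D$ is cut out by two explicit equations: the characteristic polynomials of $g$ and of its compression to $u^\perp$ (Lemma \ref{dual}). We call a point of an artinian $\CO_F$-scheme \emph{odd} if its local ring has odd length as an $\CO_F$-module.

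For a point $z\in D$, let $(S,\fm)$ be the completed local ring of $\CS$ at $z$, and write $A=\CO_{D,z}=S/I$. We use the following invariants.
\begin{itemize}
\item $d$ is the degree of $\kappa=S/\fm$ over $k$, and $Q=q^d$.
\item $\ell$ is the length of $A$.
\item $e$ is the \emph{order} of $D$ at $z$, i.e.\ the largest integer with $I\subset\fm^e$.
\item $\wt D$ is the \emph{weak transform} of $\Spec A$, i.e.\ the subscheme of the blow-up of $\fm$ with ideal $(\fm\CO)^{-e}I$. We put $\varepsilon=1$ if $\wt D$ has an odd point, and $\varepsilon=0$ otherwise.
\item $\Sigma$ is the set of $g$-stable submodules of the part of $L^*/L$ away from $z$ that are their own orthogonal complement in this part.
\end{itemize}

\begin{theorem}\label{main}
Let $g\in G$ be integral and regular semi-simple.

\smallskip\noindent
(i) $\CI(g)$ is non-empty if and only if $D$ has exactly one odd point.

\smallskip\noindent
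{\rm Suppose that this holds, and let $z$ be the odd point. Then:}

\smallskip\noindent
(ii) $\CI(g)$ has $d\cdot|\Sigma|$ connected components, and they are all isomorphic as $\CO_E$-schemes.

\smallskip\noindent
(iii) We have
\[
\dim\CI(g)=\Big\lfloor\frac{e-1-\varepsilon}{2}\Big\rfloor .
\]
In particular, the intersection is proper if and only if $e\le2$ or $(e,\varepsilon)=(3,1)$.

\smallskip\noindent
(iv) The action of $\CO_F$ on the structure sheaf of $\CI(g)$ extends to an $A$-algebra structure. In particular, $\pi^{r_1}$ annihilates this sheaf.
\end{theorem}

By (ii), the local rings of a proper intersection have a common length $m$. To compute it we continue to blow up. All lengths in this paragraph are taken over $S$. If $e=2$, put $D_1=\wt D$. If $(e,\varepsilon)=(3,1)$, choose $f\in I$ of order $3$. At some odd point of $\wt D$ the strict transform of $V(f)$ is transversal to the exceptional curve. Let $a$ be the length of $\wt D$ at such a point, and let $D_1$ be the complement of this point in $\wt D$. In both cases, as long as $D_i$ has a point of order greater than one, it consists of a single point of order two, and we let $D_{i+1}$ be its weak transform. The process stops at a scheme $D_s$, with $s\geq1$. It has one point of odd length $b$ and at most one other point, of even length $c$; we put $c=0$ if there is no other point. These facts are checked in \S\ref{s:count}. Put $\nu=(b-1)/2$ if $D_s$ is tangent to the last exceptional curve, and $\nu=c/2$ otherwise.

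\begin{theorem}\label{length}
In the situation of Theorem \ref{main}, suppose that the intersection is non-empty and proper. Then $\Int(g)=d\cdot|\Sigma|\cdot m$, where $m$ is as follows.

\smallskip\noindent
(i) If $e=1$, then $m=(\ell+1)/2$. Each local ring is the unique quotient of length $m$ of a local factor of $A\otimes_{\CO_F}\CO_{\breve F}$. It is annihilated by $\pi^j$ if and only if $\pi^{2j}A=0$.

\smallskip\noindent
(ii) If $e=2$, then
\[
m=\sum_{i=0}^{s-1}\frac{\ell+1-4i}{2}\,Q^i+\frac{b+1}{2}\,Q^s .
\]

\noindent
(iii) If $e=3$, then
\[
m=\frac{\ell+1}{2}+\frac{\ell-3}{2}\,Q+\sum_{i=2}^{s}\frac{\ell-a-4i}{2}\,Q^i+\Big(1+\frac c2+(Q+1)\nu\Big)Q^{s+1}.
\]
\end{theorem}

Minuscule elements have $e=1$, so (i) gives their local rings for all odd $p$. In fact all conclusions of \cite[Theorem 1.3]{RTZ} hold whenever $r_1\le2$ (Corollary \ref{r2}). The first case of excess intersection, $(e,\varepsilon)=(3,0)$, behaves differently. There $\Int(g)$ can be negative, and it can vanish although $\CI(g)$ is non-empty (Example \ref{zero}).

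The argument for Theorem \ref{main} (iv) applies to arbitrary special divisors. It gives the following statement, which is \cite[Conjecture 1.5]{RTZ}.

\begin{theorem}\label{special}
Let $x_1,\ldots,x_n\in C$ have fundamental matrix equivalent to ${\rm diag}(\pi^{r_1},\ldots,\pi^{r_n})$, where $r_1\ge\dots\ge r_n\geq 0$. Then $\pi^{r_1}=0$ on $\CZ(x_1)\cap\dots\cap\CZ(x_n)$.
\end{theorem}

Finally we drop regular semi-simplicity. An integral $g$ decomposes $C$ into summands $C_z$ indexed by closed points of $\Spec\CS$. The odd points and the invariants $\Sigma$, $e$, $\varepsilon$ can be defined in this generality (\S\S\ref{s:comp}, \ref{s:dim}).

\begin{theorem}\label{general}
Let $g\in G$ be any integral element.

\smallskip\noindent
(i) The criterion for non-emptiness, the description of the connected components and the formula for $\dim\CI(g)_{\rm red}$ in Theorem \ref{main} remain valid.

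\smallskip\noindent
(ii) Suppose that $\CI(g)\ne\emptyset$, and let $z$ be the odd point. Then $\CI(g)$ has finite length if and only if the following three conditions hold: $C_z\subset E[g]u$; $e-\varepsilon\le2$; and $u^\perp$ contains no non-zero $g$-stable totally isotropic subspace.
\end{theorem}

In particular, a non-empty intersection of finite length need not come from a regular semi-simple element (Example \ref{nonrs}).

The proofs of Theorems \ref{main}, \ref{special} and \ref{general} (i) are local. They start from the description of the points of $\CI(g)$ by vertex lattices in \cite[\S\S5, 6]{RTZ}. The main new step is to relate the largest type of such a lattice to one blow-up of the spectral curve of $g$. Theorem \ref{length}, and through it Theorem \ref{general} (ii), uses \eqref{AFL} as an input. We do not determine the smallest power of $\pi$ that annihilates $\CO_{\CI(g)}$ when $e\ge2$.

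For intersections of special divisors, the dimension was computed by Kudla and Rapoport \cite{KR}, and connectedness was proved by Vandenbergen \cite{Va}. Splitting the intersection problem along idempotents of $\CO_E[g]$ is an idea from \cite{M1}. Reading the orbital integral as a count of submodules of a finite module goes back to Yun \cite{Y}.

Section 2 collects facts about $\CN_n$ and two lemmas on lattices. Section 3 treats non-emptiness and connected components, and section 4 the dimension. In section 5 we count ideals in the rings $A$ that give proper intersections, and in section 6 we deduce the lengths. Theorems \ref{special} and \ref{general} are proved in sections 7 and 8.

\medskip\noindent
{\bf Notation.} We write $\BF$ for the residue field of $\CO_{\breve F}$ and $\sigma$ for the Frobenius. We fix $\omega\in\CO_E^\times$ with $\bar\omega=-\omega$. For an $\CO_F$-algebra $R$ we put $R_E=R\otimes_{\CO_F}\CO_E$, so that $\CS_E=\CO_E[T^{\pm1}]$. For an $\CO_E$-module $M$ we put $\breve M=M\otimes_{\CO_E}\CO_{\breve F}$. A submodule $M$ of a hermitian space is \emph{integral} if $(M,M)\subset\CO_E$. A hermitian space is \emph{split} if it contains a self-dual lattice. The symbol $\subset^1$ denotes an inclusion of colength one.

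\section{The set up}\label{s:setup}

Let $C$ be a non-split hermitian space of any dimension $n\ge1$, and write $\CN(C)$ for $\CN_n$. Let $\CX$ be the universal formal $\CO_F$-module with its $\CO_E$-action and principal polarization. Let $\overline Y$ be the analogous object of signature $(0,1)$. We write $\Lie_0$ for the summand of the Lie algebra on which $\CO_E$ acts through the structure map. Thus $\Lie_0\CX$ is a line bundle, and $\Lie_0\overline Y=0$.

The elements of $C$ are the $\CO_E$-linear quasi-homomorphisms $\overline Y\to\CX$. The elements of $\End_E(C)$ are the $\CO_E$-linear quasi-endomorphisms of $\CX$. For $M\subset C$, the special cycle $\CZ(M)$ is the locus where all elements of $M$ are homomorphisms. For unitary $g$, the fixed locus $\CN(C)^g$ is the locus where $g$ is an endomorphism.

Extend the hermitian form to $\breve C$, $\sigma$-linearly in the second variable, and put $\tau={\rm id}\otimes\sigma^2$. Facts (a)--(c) below are from \cite{V,VW,KR} when $F=\BQ_p$; for general $F$, and for the properness in (c), see \cite{Cho} and \cite[\S2]{LZ}.

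\smallskip\noindent
(a) $\CN(C)(\BF)$ is the set of lattices $B\subset\breve C$ with $B^*\subset^1B$. Such a $B$ lies on $\CZ(x)$ if and only if $x\in B^*$. A \emph{vertex lattice} is a lattice $\Lambda\subset C$ with $\pi\Lambda\subset\Lambda^*\subset\Lambda$. For each $B$, the lattice $B^*\cap C$ is the dual of a vertex lattice $\Lambda(B)$.

\smallskip\noindent
(b) For a vertex lattice $\Lambda$, the points $B\subset\breve\Lambda$ form a closed subvariety $\CV(\Lambda)$. It is the variety of subspaces $U\subset(\Lambda/\Lambda^*)\otimes_{k'}\BF$ with $U^\perp\subset^1U$. It is projective and irreducible of dimension $\frac12(\dim_{k'}\Lambda/\Lambda^*-1)$. These varieties form a locally finite cover of $\CN(C)_{\rm red}$.

\smallskip\noindent
(c) If $C=C'\perp C''$ and $\Lambda''\subset C''$ is a self-dual lattice, then taking the product with $\overline Y\otimes\Lambda''$ identifies $\CN(C')$ with $\CZ(\Lambda'')$. If $M$ is a lattice in $C$, then $\CZ(M)$ is a proper scheme.

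\smallskip\noindent
(d) If a unitary $g$ fixes $B$, then it stabilizes $\Lambda=\Lambda(B)$, and the $k'$-algebra it generates in $\End(\Lambda/\Lambda^*)$ is a field \cite[Proposition 6.1 (i), Remark 6.4]{RTZ}.

\smallskip\noindent
(e) $\CN(C)$ has an automorphism, semi-linear over $\sigma^2$, that commutes with the unitary group, preserves every $\CZ(x)$, and induces $B\mapsto\tau B$. Indeed, on rational Dieudonn\'e modules $\tau$ is the operator $\pi V^{-2}$. It respects the $\CO_E$-actions and polarizations and commutes with all quasi-homomorphisms. So it identifies the framing objects, and hence also the unique lift $\overline Y$, with their twists by $\sigma^2$. Twisting the moduli problem by $\sigma^2$ then gives the automorphism.

\smallskip

By a \emph{triple} $(C,g,u)$ we mean a space $C$ as above, a unitary automorphism $g$, and an arbitrary vector $u\in C$. We put $\CI(C,g,u)=\CZ(u)\cap\CN(C)^g$, and define $L$ and integrality as in the introduction. The ring $\CS$ acts on $C$ by self-adjoint operators. For an integral triple put
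\begin{equation}\label{chih}
\chi(T)=\det(T-g),\qquad h(T)=\chi(T)\cdot\big((T-g)^{-1}u,u\big).
\end{equation}
Both lie in $\CO_E[T]$, because $h/\chi=\sum_{i\ge0}(g^iu,u)T^{-i-1}$. If $(u,u)=1$, then by Cramer's rule $h$ is the characteristic polynomial of the compression of $g$ to $u^\perp$. The ideal $\chi\CS_E$ is stable under the involution. Hence $\CO_E[T]/(\chi)=R_E$ for a quotient $R$ of $\CS$ that is finite and flat over $\CO_F$. Put $K=R[1/\pi]$.

\begin{lemma}\label{dual}
Let $(C,g,u)$ be an integral triple.

\noindent (i) If $\alpha\in K_E$ and $\alpha h\in R_E$, then $(\alpha u,u)\in\CO_E$.

\noindent (ii) Suppose that $u$ is cyclic, i.e.\ $C=E[g]u$. Then $h\in K_E^\times$, and $(Ju)^*=h^{-1}(R_E:\bar J)u$ for every $R_E$-lattice $J\subset K_E$. In particular $L^*/L\simeq\CS_E/(\chi,h)$.
\end{lemma}

\begin{proof}
Let $\rho\colon K_E\to E$ be the coefficient of $T^{n-1}$ with respect to the basis $1,\ldots,T^{n-1}$. The expansion of $h/\chi$ shows that $(\alpha u,u)=\rho(\alpha h)$. Hence $(\alpha u,\beta u)=\rho(\alpha\bar\beta h)$. Both claims follow, since $R_E$ is self-dual for the pairing $\rho(\alpha\beta)$.
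\end{proof}

The annihilator of the hermitian module $L^*/L$ is stable under the involution, so it descends to $\CS$. This defines the scheme $D$, and (ii) shows that $D$ is a local complete intersection.

\begin{lemma}\label{maximal}
Let $\mathcal A$ be a finite commutative $\CO_F$-algebra acting by self-adjoint operators on a non-degenerate hermitian space $W$. Write $W=\bigoplus_\fn W_\fn$ for the decomposition according to its maximal ideals. Every finitely generated integral $\mathcal A_E$-submodule of $W$ lies in a maximal integral $\mathcal A_E$-lattice $N$. For such an $N$, the module $N^*/N$ has no non-zero totally isotropic submodule. Its $\fn$-part is zero if $W_\fn$ is split. If $W_\fn$ is non-split, its $\fn$-part is simple and $[\mathcal A/\fn:k]$ is odd.
\end{lemma}

\begin{proof}
Adding a small $\mathcal A_E$-lattice to the given submodule produces an integral lattice, and we take a maximal one containing it. By maximality, $V=N^*/N$ has no non-zero totally isotropic submodule. So $V=V'\oplus V'^\perp$ for every submodule $V'$, and $V$ is semi-simple.

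Thus $V_\fn$ is a module over $(\mathcal A/\fn)\otimes_kk'$. If this ring is not a field, its two primitive idempotents cut out totally isotropic submodules, so $V_\fn=0$. Otherwise $[\mathcal A/\fn:k]$ is odd, and the form on $V_\fn$ is the trace of an anisotropic hermitian form over this finite field. Such a form has dimension at most one. Finally, the $\CO_E$-length of $V_\fn$ is even if and only if $W_\fn$ is split.
\end{proof}

\section{Fixed points and connected components}\label{s:comp}

Let $(C,g,u)$ be a triple, and write $\CI=\CI(C,g,u)$. If $B\in\CI(\BF)$, then $\Lambda(B)^*$ is a $g$-stable integral lattice containing $u$, so the triple is integral. We assume this from now on.

The image of $\CS$ in $\End_E(C)$ is then finite over $\CO_F$. Its idempotents give an orthogonal decomposition $C=\bigoplus_zC_z$, indexed by closed points $z$ of the special fiber of $\Spec\CS$. We write $C=C_z\perp C^z$, and correspondingly $g=(g_z,g^z)$ and $u=u_z+u^z$. We call $z$ \emph{odd} if $C_z$ is non-split. We let $\Sigma$ be the set of $g$-stable self-dual lattices in $C^z$ that contain $u^z$. For cyclic $u$, these definitions agree with those of the introduction. The triple is \emph{primary} if $C=C_z$ for some $z$.

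Let $z$ be odd, with $S,\fm,\kappa,d$ as in the introduction. By Lemma \ref{maximal}, $d$ is odd. So $S_E$ is local, with residue field $\kappa'=k'[T]/(P)$ for an irreducible polynomial $P$ of degree $d$. Put
\[
\Ver_z=\{\Lambda\subset C\text{ a $g$-stable lattice}\mid u\in\Lambda^*,\ \fm\Lambda\subset\Lambda^*\subset\Lambda\}.
\]
Its elements are vertex lattices. The \emph{type} of $\Lambda\in\Ver_z$ is the odd integer $t(\Lambda)=\dim_{\kappa'}\Lambda/\Lambda^*$. For a fixed point $B$ of $g$, let $\lambda(B)\in\BF$ be the eigenvalue of $g$ on $B/B^*$.

\begin{lemma}\label{stratum}
Let $\Lambda\in\Ver_z$. The fixed point set $\CV(\Lambda)^g$ is the disjoint union, over the $d$ roots $\lambda$ of $P$, of the subsets $\CV(\Lambda)^g_\lambda$ where $\lambda(B)=\lambda$. Each of these is closed and irreducible of dimension $(t(\Lambda)-1)/2$.
\end{lemma}

\begin{proof}
Write $(\Lambda/\Lambda^*)\otimes\BF=\bigoplus_{P(\mu)=0}V_\mu$ as a sum of eigenspaces. Each has dimension $t(\Lambda)$. Put $\theta(\mu)=\mu^{-q}$. The form pairs $V_{\theta\mu}$ perfectly with $V_\mu$, and vanishes on all other pairs of eigenspaces. Since $\theta^2$ is the Frobenius over $k'$, the map $\theta$ permutes the roots cyclically.

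A $g$-stable subspace has the form $U=\bigoplus U_\mu$, and then $U^\perp=\bigoplus U_\mu^\perp$ with $U_\mu^\perp\subset V_{\theta\mu}$. It lies in $\CV(\Lambda)^g_\lambda$ if and only if
\[
U_{\theta^i\lambda}=U_{\theta^{i-1}\lambda}^\perp\quad(0<i<d),\qquad U_{\theta^{d-1}\lambda}^\perp\subset^1U_\lambda .
\]
These conditions define a closed subset, and they show that $U$ is determined by $U_\lambda$. The double orthogonal of a subspace is its image under $\tau$. So the last condition says that $U_\lambda$ contains, with codimension one, its orthogonal for the form $(v,\tau^{(d-1)/2}w)$ on $V_\lambda$. This form is non-degenerate and $\sigma^d$-sesquilinear, hence has an orthonormal basis by Lang's theorem. Therefore $U\mapsto U_\lambda$ is a bijective morphism from $\CV(\Lambda)^g_\lambda$ to the variety of \S\ref{s:setup} (b) for a hermitian space of dimension $t(\Lambda)$ over $\BF_{q^{2d}}$. Both varieties are projective, so it is a homeomorphism.
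\end{proof}

\begin{proposition}\label{product}
$\CI$ is non-empty if and only if there is exactly one odd point $z$. In this case $\Sigma\neq\emptyset$, and
\[
\CI_{\rm red}=\bigcup_{\Lambda\in\Ver_z}\CV(\Lambda)^g,\qquad \CI\simeq\coprod_{\Sigma}\CI(C_z,g_z,u_z).
\]
\end{proposition}

\begin{proof}
Let $B\in\CI(\BF)$ and $\Lambda=\Lambda(B)$. By \S\ref{s:setup} (d), $\Lambda/\Lambda^*$ is killed by the maximal ideal of a single point $z$. So $\Lambda\cap C^z$ is self-dual, $z$ is the only odd point, and $\Lambda\in\Ver_z$. Conversely, suppose that $z$ is the only odd point. Let $N$ be a maximal $g$-stable integral lattice containing $L$. Then $N^*\in\Ver_z$ by Lemma \ref{maximal}. For every $\Lambda\in\Ver_z$, the set $\CV(\Lambda)^g$ is contained in $\CI$, and it is non-empty by Lemma \ref{stratum}. This proves everything except the last isomorphism.

For $\Lambda'\in\Sigma$ we have $\CI\cap\CZ(\Lambda')\simeq\CI(C_z,g_z,u_z)$ by \S\ref{s:setup} (c). A point $B\in\CI(\BF)$ lies on $\CZ(\Lambda')$ exactly for $\Lambda'=\Lambda(B)^*\cap C^z$. It remains to see that the formal neighborhood of $B$ in $\CI$ lies in this $\CZ(\Lambda')$. Over $\CI$ the ring $\CO_E[g]$ acts on $\CX$, so $\CX=\CX_z\times\CX^z$. At $B$ the second factor is $\overline Y\otimes\Lambda'$, hence $\Lie_0\CX^z=0$. The Hodge filtrations of $\CX^z$ and of $\overline Y$ are therefore the full degree zero parts of their crystals, and any $\CO_E$-linear map preserves them. By Grothendieck--Messing theory the elements of $\Lambda'$ lift to the formal neighborhood.
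\end{proof}

\begin{proposition}\label{connected}
For a primary triple, $\CI$ has $d$ connected components. They are isomorphic to each other over $\CO_E$.
\end{proposition}

\begin{proof}
The $d$ sets $\CI_\lambda=\bigcup_\Lambda\CV(\Lambda)^g_\lambda$ are closed and disjoint, and they cover $\CI_{\rm red}$. Since $\lambda(\tau B)=\lambda(B)^{q^2}$, the automorphism of \S\ref{s:setup} (e) permutes them transitively. We must show that $\CI_\lambda$ is connected.

Call a $g$-stable integral lattice containing $u$ \emph{admissible}. By Lemma \ref{maximal}, an admissible lattice $N$ is maximal if and only if $N^*/N$ is simple, and then $N^*\in\Ver_z$. Every $\Lambda\in\Ver_z$ contains such an $N^*$. By Lemma \ref{stratum}, it suffices to join two maximal admissible lattices $N_1\ne N_2$ by a chain of maximal admissible lattices, in which the duals of consecutive members lie in a common element of $\Ver_z$.

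Choose a $g$-stable lattice $M$ with $N_1\cap N_2\subset M\subset N_2$ and $M/(N_1\cap N_2)$ simple. By maximality of $N_1$ we have $M\not\subset N_1^*$. Put
\[
N=N_1\cap M^*,\qquad N_1'=N+M .
\]
Both lattices contain $N_1\cap N_2$ and are admissible. The modules $N^*/N_1^*$ and $N_1'/N$ are isomorphic to $M/(N_1\cap N_2)$. Hence $N^*/N$ has length $3$ over $S_E$, and $N_1'$ is maximal. In $N^*/N$, the simple submodules $N_1/N$ and $N_1'/N$ are totally isotropic and pair non-trivially. Their sum is thus an orthogonal direct summand, with a complement of length one. So $\fm$ kills $N^*/N$, and $N^*$ is an element of $\Ver_z$ containing $N_1^*$ and $N_1'^*$. Since $N_1'\cap N_2\supset M$, we conclude by induction on the length of $N_2/(N_1\cap N_2)$.
\end{proof}

Propositions \ref{product} and \ref{connected} prove Theorem \ref{main} (i) and (ii), for all integral $g$.

\section{The dimension formula}\label{s:dim}

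For the moment let $(S,\fm)$ be any complete regular local ring of dimension two with finite residue field. Let $f\in S$ have order $e\ge1$. Put $R=S/(f)$, and let $K$ be its total ring of fractions. The strict transform of $\Spec R$ in the blow-up of $\fm$ is the spectrum of a finite $R$-subalgebra $\wt R\subset K$. It meets the exceptional curve in a scheme of length $e$. Since $\wt R$ is semi-local, the invertible ideal $\fm\wt R$ has a generator $y$. If $(f,h)$ is an ideal of order $e$ and finite colength $\ell$, its weak transform is $\Spec\wt R/(y^{-e}h)$, which has length $\ell-e^2$.

The next lemma is classical. The modules attaining the bound in (ii) are the maximally generated modules of \cite{BHU}.

\begin{lemma}\label{blowup}
(i) We have $y^{e-1}\wt R=\fm^{e-1}R=(R:\wt R)$.

\noindent (ii) Let $M$ be a finitely generated torsion-free $R$-module such that $M\otimes_RK$ has the same composition factors as $K$. Then $\dim M/\fm M\le e$, with equality if and only if $\wt RM=M$.
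\end{lemma}

\begin{proof}
We may replace $S$ by a finite \'etale local extension, and we may change the generator $y$. So we may assume that $\fm=(x,y)$ and $f=\sum_{i\le e}a_ix^iy^{e-i}$ with $a_e\in S^\times$. Then $\wt R=\sum_{i<e}R\,(x/y)^i$, which gives the first equality in (i).

The length of $M/yM$ depends only on the composition factors of $M\otimes K$, so it equals $\len(R/yR)=e$. Hence $\dim M/\fm M\le e$, with equality if and only if $xM\subset yM$. This proves (ii).

The ideal $\fm^{e-1}R$ has colength $e(e-1)/2$ in $R$, and colength $e(e-1)$ in $\wt R$. So $\wt R/R$ has length $e(e-1)/2$. Since $R$ is Gorenstein, this is also the colength of $(R:\wt R)$ in $R$. The inclusion $\fm^{e-1}R\subset(R:\wt R)$ is therefore an equality.
\end{proof}

Now let $(C,g,u)$ be a primary triple, and let $S$ be the completed local ring at its odd point. Define $e$ to be the order of the ideal $(\chi,h)S_E$, with $\chi$ and $h$ as in \eqref{chih}. By Lemma \ref{dual} this is the earlier invariant if $u$ is cyclic. By Lemma \ref{stratum} and Proposition \ref{product}, we have to find the largest type occurring in $\Ver_z$.

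We first reduce to the case where $\chi$ has order $e$. Suppose that its order is larger. Let $uu^\dagger$ be the map $v\mapsto(v,u)u$, and put
\[
g'=g(1+\eta\,uu^\dagger),\qquad \eta=\big(\omega-(u,u)/2\big)^{-1}\in\CO_E^\times .
\]
Then $g'$ is unitary, because $\eta+\bar\eta+\eta\bar\eta(u,u)=0$. If $u\in\Lambda^*\subset\Lambda$, then $uu^\dagger\Lambda\subset\Lambda^*$. So $g$ and $g'$ have the same set $\Ver_z$, and also the same module $L$. Their polynomials are related by
\[
\chi'=(1+\eta(u,u))\chi-\eta Th,\qquad h'=h .
\]
The first is the formula for the determinant of a rank one perturbation. The second follows by row operations from $h=-\det\left(\begin{smallmatrix}T-g&u\\u^\dagger&0\end{smallmatrix}\right)$. The coefficient $1+\eta(u,u)=-\eta/\bar\eta$ is a unit. So $(\chi',h')=(\chi,h)$, and $\chi'$ has order $e$. Now pass to the $z$-part of $(C,g',u)$. This multiplies $\chi'$ by a unit of $S_E$, and it changes neither the ideal $(\chi',h')S_E$ nor the set of types. It also preserves cyclicity of $u$.

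So assume that $\chi$ has order $e$. The ring $R$ of \S\ref{s:setup} is then $S/(f)$ with $f$ of order $e$, and $\wt R\subset K$ acts on $C$ by self-adjoint operators. Consider the hermitian form
\[
\{v,w\}=(yv,w).
\]
Put $\varepsilon=0$ if all summands of $(C,\{\,,\})$ cut out by idempotents of $\wt R$ are split, and $\varepsilon=1$ otherwise. The next proposition shows that $\varepsilon$ does not depend on the choices made.

By Lemma \ref{blowup} (i) we have $h\in\fm^eR_E=y^e\wt R_E$, hence $y^{-1}h\wt R_E\subset R_E$. By Lemma \ref{dual} (i), the module $y^{-1}\wt R_Eu$ is therefore integral for $\{\,,\}$. If $u$ is cyclic, its dual for $\{\,,\}$ is $(\wt R_Eu)^*=y^{e-1}h^{-1}\wt R_Eu$, and the quotient is $\wt R_E/(y^{-e}h)=\CO_{\wt D}\otimes\CO_E$. In this case $\varepsilon$ is thus the invariant of the introduction.

\begin{proposition}\label{type}
The largest type of an element of $\Ver_z$ is $e$ if $\varepsilon=0$. It is the largest odd integer less than $e$ if $\varepsilon=1$.
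\end{proposition}

\begin{proof}
\emph{Step 1: the upper bound.} Let $\Lambda\in\Ver_z$. Then $\Lambda/\Lambda^*$ is a quotient of $\Lambda/\fm\Lambda$. Lemma \ref{blowup} (ii), applied over $S_E$, gives $t(\Lambda)\le e$. If equality holds, then $\Lambda$ is $\wt R$-stable and $\Lambda^*=\fm\Lambda=y\Lambda$. So $\Lambda$ is self-dual for $\{\,,\}$, and $\varepsilon=0$. Since all types are odd, it remains to produce a lattice of type $e$ if $\varepsilon=0$, and one of type $e-1$ or $e-2$ if $\varepsilon=1$.

\smallskip\noindent
\emph{Step 2: a supply of lattices.} Let $\Lambda_1$ be an $\wt R_E$-lattice containing $y^{-1}u$ that is integral for $\{\,,\}$, and maximal with these properties. Let $\Lambda_2$ be its dual for $\{\,,\}$, so that
\[
\Lambda_1^*=y\Lambda_2,\qquad\Lambda_2^*=y\Lambda_1\ni u .
\]
By Lemma \ref{maximal}, $W=\Lambda_2/\Lambda_1$ is a semi-simple $\wt R_E$-module with no non-zero totally isotropic submodule. In particular $yW=0$. So $\Lambda_1^*\subset\Lambda_1$, and $W$ is a $\kappa'$-vector space. Its dimension $\delta$ is zero if and only if $\varepsilon=0$. Since $\Lambda_2/y\Lambda_2$ has dimension $e$, the quotient $\Lambda_1/\Lambda_1^*$ has dimension $e-\delta$.

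The form induced by $\{\,,\}$ on $W$ is the trace of a $\kappa'/\kappa$-hermitian form $\beta$, for which $\wt R$ is self-adjoint. Write $\fm=(x_1,x_2)$ and put $\xi_i=x_i/y\in\wt R$. Let $W_0\subset W$ be a $\kappa'$-subspace with
\begin{equation}\label{pencil}
\beta(\xi_1W_0,W_0)=\beta(\xi_2W_0,W_0)=0 .
\end{equation}
Its preimage $\Lambda\subset\Lambda_2$ is $g$-stable, and $u\in\Lambda^*\subset\Lambda_1^*\subset\Lambda$. Condition \eqref{pencil} says that $\fm\Lambda\subset\Lambda^*$. Hence $\Lambda\in\Ver_z$, and
\[
t(\Lambda)=e-\delta+2\dim W_0 .
\]
If $\delta\le2$ we take $W_0=0$ and are done. If $\delta\ge3$ it suffices to find $W_0$ of dimension $r=\lfloor(\delta-1)/2\rfloor$.

\smallskip\noindent
\emph{Step 3: the subspace $W_0$.} Consider the functions $v\mapsto\beta(\xi_1^i\xi_2^jv,v)$ with $i+j=2r-1$. They are $2r$ quadratic forms over $\kappa$ in $2\delta>4r$ variables. By the Chevalley--Warning theorem they have a common zero $v\ne0$. Let $W_0$ be the span of the $r$ vectors $\xi_1^i\xi_2^jv$ with $i+j=r-1$. It satisfies \eqref{pencil}.

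Suppose that these vectors are linearly dependent. We have $\wt R_Ev\simeq\CO_Y$ for a closed subscheme $Y$ of the exceptional curve $\mathbb P^1_{\kappa'}$, on which $\xi_1,\xi_2$ are homogeneous coordinates. A non-zero binary form of degree $r-1$ vanishes on $Y$, so $Y$ has degree at most $r-1$. The forms of degree $r-1$ therefore surject onto $\CO_Y$, that is, $W_0=\wt R_Ev$. Since $\xi_1$ and $\xi_2$ generate the unit ideal of $\wt R$, condition \eqref{pencil} now shows that $W_0$ is a non-zero totally isotropic submodule. This is a contradiction, so $\dim W_0=r$.
\end{proof}

In both cases the largest type $t$ satisfies $(t-1)/2=\lfloor(e-1-\varepsilon)/2\rfloor$. This proves the dimension formula for all integral $g$. If $u_z$ is cyclic in $C_z$, then $\CI(C_z,g_z,u_z)$ is a proper scheme by \S\ref{s:setup} (c), so it is artinian as soon as it has dimension zero. This completes the proof of Theorem \ref{main} (iii).

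\section{Counting ideals}\label{s:count}

Let $(S,\fm)$ be a complete regular local ring of dimension two whose residue field $\kappa$ has $Q$ elements. For an $S$-scheme $Y$ of finite length $|Y|$, put
\[
P_Y(X)=\sum_{Y'\subset Y}X^{|Y'|},
\]
where $Y'$ runs through the closed subschemes of $Y$. If $Y$ is Gorenstein, passing to annihilators gives
\begin{equation}\label{feq}
P_Y(X)=X^{|Y|}P_Y(X^{-1}).
\end{equation}
We write $[j]=1+X+\dots+X^{j-1}$. A local scheme of order one lies on a regular curve, so it has $P_Y=[\,|Y|+1]$. For a regular curve $\Gamma$ on the ambient surface, let $\gamma_{Y,\Gamma}$ be the part of the sum $P_Y$ over the subschemes with $|Y'\cap\Gamma|\le1$.

\begin{lemma}\label{order2}
Let $Y=V(\varphi,\psi)\subset\Spec S$ have finite length, where $\varphi$ has order two and $\psi\in\fm^2$. Let $\wt Y$ be its weak transform and $\Gamma'$ the exceptional curve.

\noindent (i) We have $P_Y=[\,|Y|+1]+QX^2P_{\wt Y}$.

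\noindent (ii) If $\Gamma$ is a regular curve with $|\Gamma\cap V(\varphi)|=2$, then $\gamma_{Y,\Gamma}=1+X+QX^2\gamma_{\wt Y,\Gamma'}$.
\end{lemma}

\begin{proof}
(i) We count nested pairs of ideals, as in \cite{ORS}. Put $N_j=\sum X^{\len(\CO_Y/J)}$, where the sum is over the pairs of ideals $J'\subset J$ of $\CO_Y$ with $J/J'\simeq\kappa^j$. Then $N_0=P_Y$. Apply Lemma \ref{blowup} to $R=S/(\varphi)$, viewing $J$ and $J'$ as ideals of $R$. It shows that $N_j=0$ for $j>2$. It also shows that the pairs with $j=2$ are the pairs $y^2H\subset yH$, where $H$ is an ideal of $\wt R$ containing $y^{-2}\psi$. Since $y\wt R=\fm R$, this gives $N_2=XP_{\wt Y}$.

The sum $\sum_j(-1)^jQ^{j(j-1)/2}\binom{\mu}{j}_Q$ equals $1$ for $\mu=0$ and $0$ for $\mu>0$. Apply this once to $J/\fm J$ for fixed $J$, and once to the socle of $\CO_Y/J'$ for fixed $J'$. We get
\[
N_0-N_1+QN_2=X^{|Y|},\qquad N_0-XN_1+QX^2N_2=1 .
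\]
Eliminating $N_1$ gives $N_0=[\,|Y|+1]+QXN_2$.

(ii) Write $\Gamma=V(x)$ and $\fm=(x,y)$. Fix representatives of $\kappa$ in $S$. The subschemes of $\Spec S$ of length $j\ge1$ that meet $\Gamma$ in length one are the schemes $V(y-x\alpha,x^j)$, where $\alpha=\sum_{i\le j-2}\alpha_ix^i$ with uniquely determined representatives $\alpha_i$. For $j\le2$ they all lie in $Y$.

Let $j\ge3$. The curve $V(y-x\alpha)$ is isomorphic to its strict transform $V(y/x-\alpha)$. Hence $V(y-x\alpha,x^j)\subset Y$ if and only if $V(y/x-\alpha,x^{j-2})\subset\wt Y$. This condition does not involve $\alpha_{j-2}$. By the assumption on $\Gamma$, the scheme $\wt Y$ lies in the chart with coordinates $x$ and $y/x$. So every subscheme of $\wt Y$ of length $j-2$ that meets $\Gamma'$ in length one is obtained exactly $Q$ times.
\end{proof}

In this lemma $|\wt Y|=|Y|-4$, and $\wt Y$ lies on the strict transform of $V(\varphi)$, which meets $\Gamma'$ in length two. If $\wt Y$ has a point of order greater than one, it therefore consists of a single $\kappa$-rational point, and $(\wt Y,\Gamma')$ again satisfies the hypotheses of the lemma. If $|Y|$ is odd, then $\wt Y$ has one or two points, all rational, and in the case of two points it is transversal to $\Gamma'$. This justifies the description of the schemes $D_i$ in the introduction when $e=2$.

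Next let $I=(f,h)$ have finite colength $\ell$, where $f$ has order three and $h\in\fm^3$. Put $D=V(I)$. Assume that the strict transform of $V(f)$ meets the exceptional curve transversally at a rational point $z'$. Let $a\ge0$ be the length of $\wt D$ at $z'$, and let $D_1$ be the rest of $\wt D$.

If $\ell$ is odd and $\varepsilon=1$, we can take for $z'$ an odd point. Indeed, $|\wt D|=\ell-9$ is then even, so $\wt D$ has at least two odd points. They have odd degree over $\kappa$ and lie in a divisor of degree three on the exceptional curve. So they are rational, and one of them is a reduced point of this divisor.

By Hensel's lemma we have $f=x\varphi$, where $\fm=(x,y)$ and $(x,\varphi)=(x,y^2)$, and $\Gamma_0=V(x)$ is the branch with tangent direction $z'$. Then $\fm^3=x\fm^2+\varphi\fm$, and $h$ has valuation $a+3$ in $S/(x)$. After changing $h$ by a multiple of $f$, and $\varphi$ by a unit, we get
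\begin{equation}\label{normal}
I=(x\varphi,\ x\psi+y^{a+1}\varphi),\qquad \psi\in\fm^2 .
\end{equation}
Put $D_0=V(\varphi,\psi)$. Then $\ell=a+5+|D_0|$, and the weak transform of $D_0$ is $D_1$. The pair $(D_0,\Gamma_0)$ satisfies the hypotheses of Lemma \ref{order2}. So the description of the $D_i$ also holds when $e=3$.

\begin{lemma}\label{order3}
With $\gamma_0=\gamma_{D_0,\Gamma_0}$, put
\[
H(X)=1+QX(\gamma_0-1)+Q^2X^2(P_{D_0}-\gamma_0).
\]
Then $(1-X)P_D(X)=H(X)-X^{\ell+1}H(X^{-1})$. In particular, if $\ell$ is odd,
\begin{equation}\label{der3}
P_D'(-1)=H'(-1)+\frac{\ell+1}{2}H(-1).
\end{equation}
\end{lemma}

\begin{proof}
We fix $x,y,\varphi,\psi$ and let $a\ge0$ vary in \eqref{normal}. Write $h=x\psi+y^{a+1}\varphi$.

To an ideal $J\subset S$ of finite colength attach the colength $i$ of $J+(x)$ and the ideal $M=(J:x)$. Then $J=xM+(w)$, where $w=y^i+xv$ for a unique $v\in S/M$. A triple $(i,M,v)$ arises in this way if and only if $w\in M$, and the colength of $J$ is $i+\len(S/M)$. If $I\subset J$, then $i\le a+3$. Also, $x\varphi\in J$ if and only if $\varphi\in M$. Assume that $\varphi\in M$.

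Let $i\le a+1$. Then $y^i\varphi=w\varphi-xv\varphi\in J$, so $h\in J$ if and only if $\psi\in M$. Thus $Y=V(M)$ must lie in $D_0$. Put $j=|Y\cap\Gamma_0|\le2$. The equation $y^i+xv=0$ in $S/M$ has $Q^j$ solutions if $i\ge j$, and none otherwise. These ideals contribute
\[
\sum_{Y\subset D_0}X^{|Y|}Q^j\,\frac{X^j-X^{a+2}}{1-X}
\]
to $P_D$. Note that $\sum_YX^{|Y|}(QX)^j=H(X)$.

Let $i\in\{a+2,a+3\}$. We may write the generator as $w=y^{i-2}\varphi+xv$ instead. The conditions $w\in M$ and $h\in J$ become $xv\in M$ and $\psi-y^{a+3-i}v\in M$. They involve $a$ only through $i-a$.

Altogether $P_D=U(X)+X^aU_1(X)$, where $U=H/(1-X)$ and where the rational function $U_1$ does not depend on $a$. The functional equation \eqref{feq} holds for every $a\geq0$, with exponent $\ell=a+5+|D_0|$. Comparing the coefficients of $X^a$ gives $X^aU_1(X)=X^\ell U(X^{-1})$. This is the first formula. For odd $\ell$ we have $P_D(-1)=0$, and differentiation gives \eqref{der3}.
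\end{proof}

\begin{proposition}\label{derivative}
Let $D=\Spec S/I$ be a complete intersection of odd length $\ell$ and order $e$, with $e\le2$ or $(e,\varepsilon)=(3,1)$. Then $P_D'(-1)$ is the number $m$ given in Theorem \ref{length}. In particular $P_D'(-1)\ge(\ell+1)/2$.
\end{proposition}

\begin{proof}
At $X=-1$, the polynomial $[j+1]$ has value $0$ and derivative $(j+1)/2$ if $j$ is odd. It has value $1$ and derivative $-j/2$ if $j$ is even. This settles the case $e=1$.

If $e=2$, put $D_0=D$. For $e=2$ or $3$, put $\ell_i=|D_i|=|D_0|-4i$. We have $P_{D_s}=[b+1][c+1]$. So Lemma \ref{order2} (i) gives
\begin{equation}\label{der2}
P'_{D_0}(-1)=\sum_{i<s}\frac{\ell_i+1}{2}\,Q^i+\frac{b+1}{2}\,Q^s .
\end{equation}
This settles the case $e=2$.

Let $e=3$. Let $\gamma_s$ be formed from $D_s$ and the last exceptional curve. It equals $1+X$ in the tangent case, and $[b+1]+[c+1]-1$ otherwise. In both cases $\gamma_s(-1)=0$ and $\gamma_s'(-1)=\frac{b+1}{2}-\nu$. By Lemma \ref{order2} (ii),
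\[
\gamma_0(-1)=0,\qquad\gamma_0'(-1)=1+Q+\dots+Q^{s-1}+\Big(\frac{b+1}{2}-\nu\Big)Q^s .
\]
Hence $H(-1)=1+Q$, and \eqref{der3} becomes
\[
P_D'(-1)=(1+Q)\frac{\ell+1}{2}-Q+Q^2P_{D_0}'(-1)-Q(1+Q)\gamma_0'(-1).
\]
Insert \eqref{der2}, and use $\ell_i=\ell-a-5-4i$ and $\ell_{s-1}=b+c+4$. The result is the formula of Theorem \ref{length} (iii). All its terms are non-negative.
\end{proof}

\section{Calculation of length}\label{s:length}

We first rewrite \eqref{AFL}. Let $g\in G$ be integral and regular semi-simple, and suppose that $D$ has only one point. Then $L^*/L$ is free of rank one over $A_E$. Let $w$ be a generator. The involution in \eqref{AFL} sends $w$ to another generator, and hence sends $Jw$ to $\bar Jw$ for every ideal $J\subset A_E$. By Galois descent, the lattices in \eqref{AFL} correspond to the ideals of $A$. Since $d$ is odd, we obtain
\begin{equation}\label{AFL2}
\Int(g)=d\cdot P_D'(-1).
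\end{equation}
If $\CI(g)$ is artinian, then the local equations of the two regular formal schemes $\Delta$ and $({\rm id}\times g)\Delta$ together form a regular sequence. So $\Int(g)$ is the length of $\CI(g)$, as in \cite[Proposition 4.2]{RTZ}.

\begin{proposition}\label{locallength}
Let $(C,g,u)$ be a primary triple with $u$ cyclic and $e-\varepsilon\le2$. Then every local ring of $\CI(C,g,u)$ has length $P_D'(-1)$.
\end{proposition}

\begin{proof}
We embed the triple into one whose vector has norm one. Let $C^+=C\perp(Ev_1\oplus Ev_2)$, where $v_1$ and $v_2$ are isotropic and
\[
(v_1,v_2)=\omega+\big(1-(u,u)\big)/2\in\CO_E^\times .
\]
Choose $\mu\in\CO_E^\times$ with $\mu\bar\mu\not\equiv1\bmod\pi$. Put $g^+=g\oplus{\rm diag}(\mu,\bar\mu^{-1})$ and $u^+=u+v_1+v_2$. Then $(u^+,u^+)=1$. The residues of $\mu$ and $\bar\mu^{-1}$ are distinct, and they define a point of $\Spec\CS$ of degree two, which is therefore different from $z$. Hence $\CO_E[g^+]u^+=L\perp(\CO_Ev_1\oplus\CO_Ev_2)$, and the second summand is self-dual.

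So $g^+$ is regular semi-simple, has the same scheme $D$, and has $|\Sigma|=1$. By Propositions \ref{product}, \ref{connected} and \ref{type}, $\CI(g^+)\simeq\CI(C,g,u)$ consists of $d$ points with isomorphic local rings. Now apply \eqref{AFL2} to $g^+$.
\end{proof}

Together with Propositions \ref{product} and \ref{derivative}, this proves all numerical statements of Theorem \ref{length}.

Let $g\in G$ be as in Theorem \ref{main}, with $\CI(g)\neq\emptyset$. The action of $g$ on the line bundle $\Lie_0\CX$ defines an $\CO_E$-algebra homomorphism $\CS_E\to\Gamma(\CI(g),\CO)$. We have $\CI(g)\subset\CZ(L)$. So by Proposition \ref{kill} below, this homomorphism kills the annihilator of $L^*/L$. As $\Lie_0\CX^z=0$, it factors through
\begin{equation}\label{ev}
A_E\longrightarrow\Gamma(\CI(g),\CO).
\end{equation}
This proves Theorem \ref{main} (iv).

\begin{proof}[End of the proof of Theorem \ref{length} (i)]
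Let $e=1$, and let $\CO_B$ be the local ring of $\CI(g)$ at a point $B$. The map \eqref{ev} induces a local homomorphism $A'\to\CO_B$, where $(A',\fn)$ is a local factor of $A\otimes_{\CO_F}\CO_{\breve F}$. The ring $A'$ is a quotient of length $\ell$ of a discrete valuation ring.

We claim that $A'\to\CO_B$ is surjective. It suffices to show that $\CO_B/\fn\CO_B$ has no non-zero tangent vector. By Grothendieck--Messing theory, a deformation of $B$ over $\BF[t]/(t^2)$ is determined by the quotient $B\otimes\BF[t]/(t^2)\to\Lie_0\CX$. For a deformation inside $\Spec\CO_B/\fn\CO_B$, this quotient map kills $L$ and is $g$-equivariant. It therefore factors through $\big((B/\breve L)\otimes A'/\fn\big)\otimes\BF[t]/(t^2)$. The localization of $B/\breve L\subset\breve L^*/\breve L$ at $\fn$ is isomorphic to an ideal of $A'$, hence is cyclic. So there is only one such quotient, and the claim follows.

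Since $\CO_B$ has length $m=(\ell+1)/2$, we get $\CO_B=A'/\fn^m$. As $\ell$ is odd, an element of $A'$ lies in $\fn^m$ if and only if its square is zero.
\end{proof}

\begin{corollary}\label{r2}
Let $g\in G$ be integral and regular semi-simple, with $\pi^2L^*\subset L$. Then $\CI(g)$ is artinian and lies in the special fiber. Its local rings are all isomorphic to $\BF[t]/(t^{(\ell+1)/2})$.
\end{corollary}

\begin{proof}
We may assume that $\CI(g)\neq\emptyset$. Since $\pi^2\in I$, we have $e\le2$. If $e=2$, then $\pi^2\notin\fm I$, so $I=(\pi^2,\psi)$ for some $\psi$. Then $\ell=2\len S/(\pi,\psi)$ is even, which is false. So $e=1$, and Theorem \ref{length} (i) applies.
\end{proof}

The bound is sharp. For $n=2$ and $r_1=3$, Theorem \ref{length} (i) gives $\CI(g)=\Spec\CO_{\breve F}/(\pi^2)$.

\begin{example}\label{zero}
Let $a\ge0$ be even. Let $C$ have an orthogonal basis $v_1,\ldots,v_4$ with norms $\pi^{a+1}$, $\pi$, $\pi$ and $1-2\pi-\pi^{a+1}$. Put $u=\sum v_i$ and $g={\rm diag}(\lambda_1,\lambda_2,\lambda_3,-1)$, where the $\lambda_i\in1+\pi\CO_E$ have norm one and are distinct modulo $\pi^2$. Then $D$ has a single point, with $d=1$. Its equations in $S_E$ are
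\[
\chi=\prod_{i\le3}(T-\lambda_i),\qquad h=\sum_{i\le3}(v_i,v_i)\frac{\chi}{T-\lambda_i}.
\]
The curve $\chi=0$ has three pairwise transversal branches, on which $h\in\fm^3S_E$ has valuations $a+3$, $3$ and $3$. So $e=3$ and $\ell=a+9$, and $\wt D$ has length $a$ and lies on the first branch. Hence $\varepsilon=0$, and $\CI(g)$ has dimension one.

In Lemma \ref{order3} we have $D_1=\emptyset$. So $P_{D_0}=[5]+qX^2$ and $\gamma_0=1+X+qX^2$, and
\[
H=1+qX^2+q^2(X^3+X^4+X^5+X^6).
\]
By \eqref{der3} and \eqref{AFL2},
\[
\Int(g)=(q+1)\Big(\frac a2+5-2q\Big).
\]
This is negative for $a=0$, and it is zero for $a=4q-10$.
\end{example}

\section{Proof of Theorem \ref{special}}

\begin{proposition}\label{kill}
Let $M\subset C$ be a lattice, and let $\alpha\in\End_E(C)$ satisfy $\alpha M^*\subset M$. Then over $\CZ(M)$ the quasi-endomorphism $\alpha$ is an endomorphism of $\CX$, and it acts by zero on $\Lie_0\CX$.
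\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_n$ be a basis of $M$. Over $\CZ(M)$ each $x_i$ is a homomorphism $\overline Y\to\CX$. Since the polarizations are principal, its adjoint $x_i^\dagger\colon\CX\to\overline Y$ is also a homomorphism. As an element of $\End_E(C)$, the composite $x_ix_j^\dagger$ is $v\mapsto(v,x_j)x_i$. These maps form a basis of ${\rm Hom}_{\CO_E}(M^*,M)$. Hence $\alpha=\sum c_{ij}\,x_ix_j^\dagger$ with $c_{ij}\in\CO_E$. Each term is an endomorphism of $\CX$ that factors $\CO_E$-linearly through $\overline Y$, and $\Lie_0\overline Y=0$.
\end{proof}

In the situation of Theorem \ref{special}, let $M$ be the span of the $x_i$, and take $\alpha=\pi^{r_1}$. The action of $\CO_F$ on $\CX$ is strict, so $\alpha$ acts on the line bundle $\Lie_0\CX$ as multiplication by the function $\pi^{r_1}$. This function therefore vanishes on $\CZ(M)$. \qed

\section{Proof of Theorem \ref{general}}

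Part (i) was proved in \S\S\ref{s:comp} and \ref{s:dim}. We turn to (ii). By Proposition \ref{product}, $\CI(g)$ has finite length if and only if $\CI(C_z,g_z,u_z)$ has finite length and $\Sigma$ is finite. The condition $C_z\subset E[g]u$ says that $u_z$ is cyclic in $C_z$. If it holds, every $g$-stable subspace of $u^\perp$ lies in $C^z$. So (ii) follows from the dimension formula and the next two lemmas. The first uses a perturbation argument of the kind found in \cite{M2}.

\begin{lemma}
Let $(C,g,u)$ be a primary triple. If $\CI(C,g,u)$ has finite length, then $u$ is cyclic.
\end{lemma}

\begin{proof}
Let $(\CO,\fn)$ be the completed local ring of $\CN(C)$ at a point $B$ of $\CI(C,g,u)$. Let $\mathfrak a\subset\CO$ be the ideal of the intersection and $m$ its colength, so that $\fn^m\subset\mathfrak a$. By rigidity of quasi-homomorphisms, the elements of $C$ and of $\End_E(C)$ that are homomorphisms over $\CO/\fn^{m+1}$ form open subgroups. So if $(g',u')$ is close to $(g,u)$, the ideal $\mathfrak a'$ of $\CI(C,g',u')$ satisfies $\mathfrak a'+\fn^{m+1}=\mathfrak a$. By Nakayama's lemma $\fn^m\subset\mathfrak a'$, and hence $\mathfrak a'=\mathfrak a$.

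The pairs $(g',u')$ with $u'$ cyclic form a non-empty Zariski open subset of the smooth connected variety $U(C)\times C$. They are therefore dense for the $p$-adic topology. For such a pair close to $(g,u)$, the triple $(C,g',u')$ is integral and primary with the same point $z$, and $B$ is an isolated point of its intersection. By Proposition \ref{connected} this intersection has dimension zero. Propositions \ref{locallength} and \ref{derivative} give $m\ge(\ell'+1)/2$, where $d\ell'$ is the valuation of $\det\big((g'^iu',g'^ju')\big)_{0\le i,j<n}$. This valuation is thus bounded as $(g',u')$ tends to $(g,u)$. So the determinant for $(g,u)$ is non-zero, and $u$ is cyclic.
\end{proof}

\begin{lemma}
Suppose that $\Sigma\ne\emptyset$. Then $\Sigma$ is infinite if and only if $C^z$ contains a non-zero $g$-stable totally isotropic subspace orthogonal to $u^z$.
\end{lemma}

\begin{proof}
Let $W$ be such a subspace, and let $\Lambda\in\Sigma$. Choose a Witt decomposition $\Lambda=(\Lambda_+\oplus\Lambda_-)\perp\Lambda_0$, with $\Lambda_+=\Lambda\cap W$ and $\Lambda_-$ totally isotropic. Then $g$ preserves $\Lambda_+$ and $\Lambda_+\oplus\Lambda_0$, and the latter contains $u^z$. So $\pi^{-j}\Lambda_+\oplus\Lambda_0\oplus\pi^j\Lambda_-$ lies in $\Sigma$ for all $j\ge0$.

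Conversely, suppose that $\Sigma$ is infinite. A bounded set contains only finitely many self-dual lattices, so the union of the members of $\Sigma$ is unbounded. Hence there are $v_j\in\Lambda_j\in\Sigma$ and integers $n_j\to\infty$ such that $\pi^{n_j}v_j$ converges to a vector $v\ne0$. The numbers $(g^iv_j,v_j)$ and $(g^iv_j,u^z)$ are integral. In the limit, $(g^iv,v)=(g^iv,u^z)=0$ for all $i\in\mathbb Z$. So $W=E[g]v$ has the required properties.
\end{proof}

\begin{example}\label{nonrs}
Let $C$ have an orthogonal basis $v_1,v_2,v_3$ with norms $\pi$, $1-\pi$ and $1$, and put $u=v_1+v_2$. Let $g$ be diagonal, with eigenvalues of norm one that are distinct modulo $\pi$. Then $g$ is not regular semi-simple. The only non-split summand is $C_z=Ev_1$, and $d=\ell=|\Sigma|=1$. So $\CI(g)$ is a single reduced point.
\end{example}

\end{document}
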